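\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\n}{\mathbf{n}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\Large\bfseries Vacuum formation due to attraction and repulsion:\\[3pt]
a linear problem in the gap}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of a theorem of Scheel and Stevens: in a continuum model for attracting and repelling particles on a circle, a vertical branch bifurcates from the uniform state, and a vacuum opens at its end. Our unknown is the force inside the vacuum. For a gap of given width, this force solves a linear, coercive Dirichlet problem, whose energy relates the width to the parameter. One argument covers any number of species and all admissible repulsive singularities, and the cube-root law follows by scaling. We also find the exponent for weaker repulsion, and show that for the weakest admissible repulsion the density must jump.
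\end{abstract}

\section{Motivation and Setup}

Particles that repel at short distances and attract at longer ones can pass from a uniform distribution to a cluster without hysteresis. Scheel and Stevens \cite{SS} traced this effect to the shape of the bifurcation diagram. At the critical parameter value, a segment of equilibria joins the uniform state to a density that touches zero. Past this value, the point of contact widens into a gap. Our purpose is to show that the second, nonlinear part of the diagram can be found by linear methods. We first fix the model, then state the result, and then explain the idea of the proof and its sources.

\paragraph{Setup: equilibria on the circle.}
Densities $u=(u_1,\ldots,u_P)\geq0$ of $P\geq1$ species, $2\pi$-periodic in $x$, evolve according to
\[
 \partial_tu_j=\big(u_j\,(V_\mu*u)_j'\big)',\qquad 1\leq j\leq P.
\]
The potential $V_\mu$ is a real, even, periodic $P\times P$ matrix of distributions, not necessarily symmetric. An \emph{equilibrium} is a bounded $u\geq0$ such that, for each $j$ and $x$,
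\begin{equation}\label{e:eq}
 u_j(x)=0\qquad\text{or}\qquad (V_\mu*u)_j'(x)=0.
\end{equation}
We prescribe the average $1_P=(1,\ldots,1)$. Convolution multiplies the $\ell$th Fourier mode by the real matrix $\widehat V_\mu(\ell)=\int_{-\pi}^\pi V_\mu(x)\cos(\ell x)\,\rmd x$. We set $\mathcal L(\mu)=\widehat V_\mu(1)$ and split it into blocks, with index $1$ for the first species and $h$ for the others.

\begin{hypothesis}[Simple kernel and crossing]\label{h:1}
The matrices $\widehat V_0(\ell)$, $|\ell|\geq2$, are invertible. The kernel of $\mathcal L(0)$ is spanned by a vector $e_0$ with $e_{0,1}=1$ and $|e_{0,j}|<1$ for $j\geq2$. The block $\mathcal L_{hh}(0)$ is invertible, and
\[
 \sigma(\mu)=\mathcal L_{11}-\mathcal L_{1h}\mathcal L_{hh}^{-1}\mathcal L_{h1}
 \qquad(\sigma=\mathcal L\text{ if }P=1)
\]
satisfies $\sigma'(0)\neq0$.
\end{hypothesis}

\begin{hypothesis}[Strength of repulsion]\label{h:2}
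For some $\beta\in[0,1]$, uniformly in small $\mu$,
\[
 \widehat V_\mu(\ell)=|\ell|^{-2\beta}\big(V_\infty+\rmO(\ell^{-2})\big),\qquad |\ell|\to\infty,
\]
where $V_\infty$ is invertible and $\kappa=(V_\infty^{-1})_{11}\neq0$. The matrices $\widehat V_\mu(\ell)$ and $V_\infty$ are $C^2$ in $\mu$.
\end{hypothesis}

These conditions cover those of \cite{SS}, with the dependence on $\mu$ made explicit. In particular, $V_\infty$ may be any positive number or positive definite matrix. Dirac repulsion is the case $\beta=0$. We measure the speed of crossing by
\[
 \gamma=-\kappa(0)\,\sigma'(0),
\]
and orient the parameter so that $\gamma>0$.

\begin{theorem}[Vertical branch and opening of a gap]\label{t:1}
Under Hypotheses \ref{h:1} and \ref{h:2}, there are the following even equilibria with average $1_P$.
\begin{itemize}
\item At $\mu=0$, the linear branch $1_P+\rho e_0\cos x$, $0\leq\rho\leq1$.
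\item For $0\leq\mu\ll1$, a branch $u(x;\mu)$ with $u(x;0)=1_P+e_0\cos x$. The components $u_j$, $j\geq2$, are strictly positive. On $(-\pi,\pi)$, we have $u_1(x;\mu)>0$ if and only if $|x|<L(\mu)$, where $L$ is continuous and
\begin{equation}\label{e:L}
 L(\mu)=\pi-\Big(\frac{\pi\gamma\mu}{c_\beta}\Big)^{\frac1{3+2\beta}}+\rmO\big(\mu^{\frac2{3+2\beta}}\big).
\end{equation}
The constant $c_\beta>0$ depends only on $\beta$, and $c_0=2/3$.
\end{itemize}
If $\beta<1$, then $u$ is jointly continuous in $(x,\mu)$, hence continuous in $\mu$ uniformly in $x$. If $\beta=1$, then $u$ is jointly continuous except for a jump across $|x|=L(\mu)$, $\mu>0$, and converges uniformly as $\mu\to0$.

For Dirac repulsion, with $\mu$ scaled so that $\gamma=\pi$, the expansion reads
\begin{equation}\label{e:Luniv}
 L(\mu)=\pi-\Big(\frac{3\pi^2}{2}\Big)^{1/3}\mu^{1/3}+\rmO(\mu^{2/3}).
\end{equation}
\end{theorem}

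\begin{remark}[Relation to the original statement]\label{r:1}
This is the main theorem of \cite{SS}, with one addition and two corrections. The addition is \eqref{e:L} for $\beta>0$, which answers a question raised there.

The first correction concerns normalization. The coefficient in \eqref{e:Luniv} is computed in \cite{SS} for scalar families with $\gamma=\pi$. The crossing condition stated there for systems amounts to $\gamma=\kappa\mathcal L_{11}(0)$, and this value must then be used in \eqref{e:L}. The second concerns the endpoint $\beta=1$, where \cite{SS} also asserts continuity. Proposition \ref{p:unique} shows that neither correction can be avoided.
\end{remark}

\paragraph{The force as unknown.}
The force $\phi$ on the first species vanishes on the support of $u_1$, so it lives in a short interval of half-width $a=\pi-L$. It determines $u'$ through a Fourier multiplier, up to the critical mode. We ask only that $u_1$ be \emph{constant} in the gap, which is a linear equation for $\phi$, coercive because the interval is short. Adding constants to $u$ and multiplying by a factor then makes $u_1$ vanish in the gap and restores the mass. What remains is one scalar equation, monotone in $a$.

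\paragraph{Comparison with prior work.}
The proof in \cite{SS} maps the support to a fixed interval and applies the implicit function theorem to a nonlinear system with five components. It finds \eqref{e:Luniv} by expanding the solution to third order, and outlines further reductions for $\beta>0$ and for systems. None of these steps is needed here. Explicit branches are known for chemotaxis models \cite{BCR,CCWWZ}, for trigonometric attraction in the plane \cite{Clifton}, and for logarithmic repulsion in matrix models \cite{Sundborg,AMMPV}.

The ingredients of our argument have precedents. Burger, Di Francesco, and Franek \cite{BDF} fix the support, differentiate the equation, and use monotonicity of an eigenvalue in the length of the support. They work on the support and need a sign condition on the kernel. We apply the same idea in the gap, where smallness replaces the sign condition. Treating the potential $V*u$ as the unknown is familiar from the obstacle problem for energy minimizers \cite{CDM}. Jumps of the density for potentials with a corner appear in \cite{BT}. Beyond basic Fourier and Hilbert space theory, the proof quotes only M.~Riesz's Poisson kernel of an interval, and only when $0<\beta<1$.

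\section{The linear branch and an equation for the force}\label{s:force}

Since $\mathcal L(0)e_0=0$, the function $V_0*(1_P+\rho e_0\cos x)$ is constant. The densities are nonnegative for $0\leq\rho\leq1$, which gives the linear branch.

For the second branch, we translate by $\pi$, so that the gap is $I=(-a,a)$. Constants in estimates are uniform in small $a$ and $\mu$, and $\langle\cdot,\cdot\rangle$ denotes the $L^2$ pairing. Put
\[
 \n=(1,0,\ldots,0)^T,\qquad e=(1,-\mathcal L_{hh}^{-1}\mathcal L_{h1})^T,\qquad\text{so that}\quad \mathcal Le=\sigma\n.
\]
At $\mu=0$ we have $e=e_0$ and $\sigma=0$. For small $\mu$, all $\widehat V_\mu(\ell)$ with $|\ell|\geq2$ remain invertible. Let $M$ be the vector-valued Fourier multiplier whose symbol vanishes for $|\ell|\leq1$ and otherwise equals
\begin{equation}\label{e:M}
 \widehat M(\ell)=\kappa^{-1}\widehat V_\mu(\ell)^{-1}\n=b\,|\ell|^{2\beta}+\rmO(|\ell|^{2\beta-2}),
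 \qquad b=\kappa^{-1}V_\infty^{-1}\n.
\end{equation}
Note that $b_1=e_1=1$. Given an odd periodic function $\phi$, let $F$ be an even periodic primitive of
\begin{equation}\label{e:F}
 F'=e\sin x-M\phi.
\end{equation}
Comparing Fourier coefficients, we find
\begin{equation}\label{e:VF}
 (V_\mu*F)'=-\frac1\kappa\,\phi\,\n+\Big(\sigma+\frac{\langle\phi,\sin\rangle}{\pi\kappa}\Big)\sin x\;\n.
\end{equation}
We want $F_1$ to be constant in $I$, and the only nonzero force to be that on the first species in $I$. Both hold if
\begin{gather}
 M_1\phi=\sin x\ \text{ in }I,\qquad \phi=0\ \text{ outside }I,\label{e:D}\\
 \langle\phi,\sin\rangle=-\pi\kappa\sigma.\label{e:S}
\end{gather}
We solve the linear problem \eqref{e:D} in \S\ref{s:gap}. In \S\ref{s:density} we check positivity of the density and choose $a$ to satisfy \eqref{e:S}.

\paragraph{Example.}
For $V_\mu=\delta-(\frac1\pi+\mu)\cos x$, we have $\kappa=1$, $\sigma=-\pi\mu$, $\gamma=\pi$, and $M\phi=\phi-\frac1\pi\langle\phi,\sin\rangle\sin x$. Equations \eqref{e:D} and \eqref{e:S} give $\phi=(1+\pi\mu)\sin x$ in $I$ and
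\[
 (1+\pi\mu)\int_{-a}^a\sin^2x\,\rmd x=\pi^2\mu.
\]
To leading order, $\frac23a^3=\pi^2\mu$, in agreement with \eqref{e:Luniv}.

\section{Vacuum bubbles --- the force in the gap}\label{s:gap}

Let $\Lambda=(-\partial_{xx})^\beta$ on the real line, and $[\phi]^2=\langle\Lambda\phi,\phi\rangle$. For Dirac repulsion, these are just the identity and the squared $L^2$ norm. For $0\leq a\leq1$, let $X_a$ be the space of odd functions in $H^\beta(\R)$ that vanish outside $I$. We identify them with their periodizations when applying $M$. By the Poincar\'e inequality and scaling, $[\,\cdot\,]$ is a Hilbert norm on $X_a$, and
\begin{equation}\label{e:P}
 \|\phi\|_{L^1}\leq Ca^{1/2+\beta}[\phi],\qquad \phi\in X_a.
\end{equation}
Dilation and mollification show that odd functions in $C_c^\infty(I)$ are dense in $X_a$.

\begin{lemma}[Principal part]\label{l:R}
For $\phi\in X_a$, we have $M\phi=b\Lambda\phi+R\phi$ on $[-\pi,\pi]$, where $R\phi$ is odd and continuous, and
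\begin{equation}\label{e:R}
 \|R\phi\|_\infty\leq Ca^{1/2-\beta}[\phi].
\end{equation}
The operator $R:X_1\to C^0$ is norm-continuous in $\mu$.
\end{lemma}

\begin{proof}
On the circle, the multiplier $|\ell|^{2\beta}$ produces the periodization of $\Lambda\phi$. With $r(\ell)=\widehat M(\ell)-b|\ell|^{2\beta}=\rmO(|\ell|^{2\beta-2})$, we therefore have
\[
 R\phi(x)=\frac1{2\pi}\sum_{\ell\neq0}r(\ell)\widehat\phi(\ell)\,\mathrm e^{\mathrm i\ell x}
 +b\sum_{k\neq0}(\Lambda\phi)(x+2\pi k).
\]
Away from the origin, the kernel of $\Lambda$ is a multiple of $|x|^{-1-2\beta}$, and is zero for $\beta\in\{0,1\}$. The second sum is thus continuous and bounded by $C\|\phi\|_{L^1}$. By Cauchy--Schwarz, the first sum converges absolutely and is at most $C(\sum|\ell|^{-2\beta}|r(\ell)|^2)^{1/2}[\phi]$. The terms of this last series are $\rmO(\ell^{-2})$. This proves \eqref{e:R} for $\beta\geq\frac12$, and continuity in $\mu$ for all $\beta$ by dominated convergence. For $\beta<\frac12$, the sequence $r$ is summable, so the first sum is also at most $C\|\phi\|_{L^1}$, and \eqref{e:P} applies.
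\end{proof}

\begin{lemma}[The Dirichlet problem]\label{l:D}
There is $a_0>0$ such that, for $0\leq a\leq a_0$ and small $\mu$, problem \eqref{e:D} has a unique solution $\phi_a\in X_a$. It is continuous in $(a,\mu)$ with values in $X_1$, and
\begin{equation}\label{e:q}
 q(a,\mu):=\langle\phi_a,\sin\rangle=c_\beta a^{3+2\beta}(1+\rmO(a)),\qquad \|R\phi_a\|_\infty=\rmO(a^2).
\end{equation}
If $a<a'$ and $\phi_a\neq\phi_{a'}$, then $q(a,\mu)<q(a',\mu)$.
\end{lemma}

\begin{proof}
The form $B(\phi,\psi)=\langle M_1\phi,\psi\rangle$ is symmetric, since $M_1$ has a real scalar symbol. By \eqref{e:P} and \eqref{e:R},
\[
 B(\phi,\phi)=(1+\rmO(a))\,[\phi]^2\qquad\text{on }X_a.
\]
For small $a_0$, it is therefore an equivalent scalar product on $X_{a_0}$. Problem \eqref{e:D} says that $\phi_a$ represents the functional $\langle\sin,\cdot\rangle$ on $(X_a,B)$. This gives existence and uniqueness, and for $a>0$,
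\[
 q=B(\phi_a,\phi_a)=\sup_{0\neq\psi\in X_a}\frac{\langle\psi,\sin\rangle^2}{B(\psi,\psi)}.
\]
By scaling, the functional $\langle x,\cdot\rangle$ on $(X_a,[\,\cdot\,])$ has squared norm $c_\beta a^{3+2\beta}$, where
\begin{equation}\label{e:c}
 c_\beta=\sup_{0\neq\psi\in X_1}\frac{\langle\psi,x\rangle^2}{[\psi]^2},\qquad c_0=\int_{-1}^1x^2\,\rmd x=\frac23.
\end{equation}
By \eqref{e:P}, the functional $\langle\sin x-x,\cdot\rangle$ has norm $\rmO(a^{7/2+\beta})$. The expansion of $q$ follows. In particular $[\phi_a]=\rmO(a^{3/2+\beta})$, and \eqref{e:R} gives the bound on $R\phi_a$.

For $a<a'$, the function $\phi_a$ is the $B$-orthogonal projection of $\phi_{a'}$ onto $X_a$. Pythagoras' theorem gives the last claim. Moreover, $X_a=\bigcap_{s>a}X_s$, and $X_a=\overline{\bigcup_{s<a}X_s}$ for $a>0$, so the projection of $\phi_{a_0}$ onto $X_a$ is continuous in $a$. Since $B$ is norm-continuous in $\mu$, the solution is also continuous in $\mu$, uniformly in $a$.
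\end{proof}

\section{Vacuum bubbles --- the density and the branch}\label{s:density}

To recover the density, we need $\Lambda\phi_a$ outside the gap. For odd $\psi\in C_c^\infty(\R)$, let $h\in\psi+X_a$ be its harmonic replacement in $I$, defined by $\langle\Lambda h,\chi\rangle=0$ for all $\chi\in X_a$. Then $h(z)=\int\psi(y)\,p_a(z,\rmd y)$ for $0<z<a$, where
\begin{equation}\label{e:Poisson}
 p_a(z,\rmd y)=
 \begin{cases}
 0,&\beta=0,\\[2pt]
 \dfrac{\sin\pi\beta}{\pi}\Big(\dfrac{a^2-z^2}{y^2-a^2}\Big)^{\beta}\dfrac{2z}{y^2-z^2}\,\mathbf 1_{y>a}\,\rmd y,&0<\beta<1,\\[8pt]
 (z/a)\,\delta_a(\rmd y),&\beta=1.
 \end{cases}
\end{equation}
These measures have mass at most one. The outer cases say that $h$ is zero, respectively linear, in $I$. The middle case is Riesz's Poisson formula \cite{Riesz}: $h(z)$ is the integral of $\psi$ against the probability density $\frac{\sin\pi\beta}{\pi}\big(\frac{a^2-z^2}{y^2-a^2}\big)^\beta|y-z|^{-1}$ on $|y|>a$, and we have combined the contributions of $\pm y$. See \cite{Bucur} for an elementary derivation and \cite[\S5]{BGPR} for the weak formulation.

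\begin{lemma}[The profile]\label{l:F}
After decreasing $a_0$, the primitive $F$ in \eqref{e:F} with $\phi=\phi_a$ and $F(0)=0$ has the following properties.
\begin{enumerate}
\item[(i)] $F=e\,(1-\cos x)+\rmO(a^2)$, uniformly in $x$.
\item[(ii)] $F_1=0$ for $|x|\leq a$, and $F_1>0$ for $a<|x|\leq\pi$.
\item[(iii)] $F$ is jointly continuous in $(x,a,\mu)$, except when $\beta=1$ and $|x|=a>0$. There, $F_1$ has a jump of size $\frac13a^2+\rmO(a^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a=0$, we have $F=e(1-\cos x)$. Let $a>0$ and put $g=\sin x-R_1\phi_a$. By Lemmas \ref{l:R} and \ref{l:D}, $g$ is jointly continuous, $g=\sin x+\rmO(a^2)$, and $\Lambda\phi_a=g$ in $I$. For $\psi$ and $h$ as above,
\[
 \langle\Lambda\phi_a,\psi\rangle=\langle\Lambda\phi_a,\psi-h\rangle=\langle g,\psi-h\rangle.
\]
Hence $\Lambda\phi_a$ is the odd measure given on the positive half-line by
\[
 \Lambda\phi_a=g\,\mathbf 1_{(0,a)}-\nu,\qquad \nu=\int_0^ag(z)\,p_a(z,\cdot)\,\rmd z.
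\]
Integrating \eqref{e:F}, we obtain, for $0\leq x\leq\pi$,
\begin{equation}\label{e:Fexp}
 F(x)=e\,(1-\cos x)-\int_0^xR\phi_a-b\int_0^{\min(x,a)}g+b\,\nu([0,x)).
\end{equation}
The total variation of $\nu$ is at most $\int_0^a|g|=\rmO(a^2)$. This proves (i), and with it continuity at $a=0$. For $a>0$, scaling gives
\[
 \nu([0,x))=a\int_0^1g(as)\,p_1\big(s,[0,x/a)\big)\,\rmd s.
\]
If $\beta<1$, then $p_1(s,\cdot)$ has no atoms, and this expression is jointly continuous by dominated convergence. If $\beta=1$, then $\nu$ is a point mass at $a$ of weight $\int_0^ag(z)\frac za\,\rmd z=\frac13a^2+\rmO(a^3)$. This proves (iii).

We next show that $\nu\geq0$. Only the case $0<\beta<1$ remains. On $(0,a)$ we have $g(z)\geq z-z_0$, with $z_0=Ca^2<a$. For $y>a$, the factor $(y^2-z^2)^{-1}$ increases with $z$, so
\[
 \int_0^ag(z)\,\frac{z(a^2-z^2)^\beta}{y^2-z^2}\,\rmd z
 \geq\frac1{y^2-z_0^2}\int_0^a(z-z_0)\,z\,(a^2-z^2)^\beta\,\rmd z.
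\]
The right side is positive once $z_0/a$ is small, and so is the density of $\nu$.

The first component of \eqref{e:Fexp} vanishes for $x\leq a$, and equals $\int_a^xg+\nu([0,x))$ for $x>a$. It is positive on $(a,\pi/2]$, where $g\geq\sin a-Ca^2>0$. It is positive on $[\pi/2,\pi]$ by (i). This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
By Lemma \ref{l:F}(ii), different values of $a$ give different $F$, hence different $\phi_a$. By Lemma \ref{l:D}, the continuous function $q(a,\mu)$ is therefore strictly increasing in $a$. It vanishes at $a=0$, and $q(a_0,\mu)$ is bounded away from zero. Equation \eqref{e:S},
\[
 q(a,\mu)=-\pi\kappa\sigma=\pi\gamma\mu+\rmO(\mu^2),
\]
thus has exactly one solution $a(\mu)\in[0,a_0]$ for $0\leq\mu\ll1$. Uniqueness and compactness make $a(\mu)$ continuous. With $L=\pi-a$, the expansion \eqref{e:q} gives \eqref{e:L}.

Let $\overline F=e+\rmO(a^2)$ be the average of $F$, and set
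\begin{equation}\label{e:u}
 u=1_P+\frac{F-\overline F}{\overline F_1}=1_P-e\cos x+\rmO(a^2).
\end{equation}
This function is even and has average $1_P$. Its first component $F_1/\overline F_1$ vanishes for $|x|\leq a$ and is positive elsewhere. The other components are positive because $|e_{0,j}|<1$. By \eqref{e:VF}, $(V_\mu*u)'$ is a multiple of $\phi_a\n$, so \eqref{e:eq} holds. The continuity statements follow from Lemma \ref{l:F}(i) and (iii). Translating by $\pi$ completes the proof.
\end{proof}

\section{Vacuum bubbles --- uniqueness at the endpoints}

The following converse is not part of the proof of Theorem \ref{t:1}. It justifies the corrections in Remark \ref{r:1}.

\begin{proposition}[Uniqueness]\label{p:unique}
Let $\beta\in\{0,1\}$ and $0<\mu\ll1$. Let $u$ be a nonconstant even equilibrium with average $1_P$, continuous if $\beta=0$. Suppose that $u_j>0$ for $j\geq2$, and that $u_1$ vanishes exactly on $[\pi-a,\pi+a]$ modulo $2\pi$, with $0\leq a\leq a_0$. Then $u=u(\cdot;\mu)$ almost everywhere. In particular, for $\beta=1$ no such equilibrium is continuous.
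\end{proposition}

\begin{proof}
Translate the gap to $I$. The function $w=(V_\mu*u)_1$ is constant outside $\overline I$, and the other components of $V_\mu*u$ are constant everywhere. If $\beta=1$, then $w\in H^2$. If $\beta=0$, then $V_\mu*u-V_\infty u\in H^2$, so $\kappa w-u_1\in H^2$. Thus $w$ is continuous and of class $H^2$ in $I$, whence $w\in H^1$. In both cases $\phi=-\kappa w'$ belongs to $X_a$.

Solving $V_\mu*u'=-\kappa^{-1}\phi\,\n$ mode by mode, we find a number $A$ with
\[
 u'=A\,e\sin x-M\phi,\qquad \langle\phi,\sin\rangle=-A\pi\kappa\sigma.
\]
Since $u_1'=0$ in $I$, Lemma \ref{l:D} gives $\phi=A\phi_a$. As $u$ is not constant, $A\neq0$. Hence $q(a,\mu)=-\pi\kappa\sigma$, so $a=a(\mu)$ and $u'=AF'$. The average of $u$ and the vanishing of $u_1$ in $I$ now force \eqref{e:u}.
\end{proof}

\section{Discussion}

Seen from inside a small gap, the interaction reduces to its singular part. The rest of the potential enters the leading term of \eqref{e:L} only through the speed of crossing. This explains the universality found in \cite{SS}.

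\paragraph{The constants.}
The identity $\Lambda\big(x(1-x^2)_+^\beta\big)=\Gamma(2\beta+2)\,x$ on $(-1,1)$, see \cite{Dyda}, identifies the maximizer in \eqref{e:c}. It gives
\[
 c_\beta=\frac1{\Gamma(2\beta+2)}\int_{-1}^1x^2(1-x^2)^\beta\,\rmd x,\qquad
 c_{1/2}=\frac\pi{16},\qquad c_1=\frac2{45}.
\]

\paragraph{Weaker repulsion.}
For $\beta>0$, our exponent $1/(3+2\beta)$ differs from the value $1/3$ reported in \cite[\S4.2]{SS}. An exact solution offers an independent check. For the scalar symbol with $\widehat V_\mu(\pm1)=-\mu$ and $\widehat V_\mu(\ell)=1/|\ell|$ for $|\ell|\geq2$, the solution in \cite{Sundborg,AMMPV} has $\sin^4(a/2)=\mu/(1+\mu)$. Thus $a\sim2\mu^{1/4}$, as \eqref{e:L} predicts with $\beta=\frac12$ and $\gamma=1$.

\paragraph{Higher dimensions.}
We used that a symmetric gap is described by one number. For the planar bubbles of \cite{Clifton}, the shape of the gap is a further unknown, and the present argument does not determine it.

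\end{document}
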